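# Delay-robustness of two coupled linear hyperbolic PDEs: an elementary time-domain proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auriol, Aarsnes, Martin and Di Meglio showed that the product of the two boundary reflections governs the delay-robustness of a 2×2 linear hyperbolic system. We give a short proof of their three theorems by following a narrow pulse around the feedback loop. The proof uses no Laplace transform and no earlier theorem on delay-robustness or on the stability of neutral equations. It also covers the critical gain that they left open. One of their theorems is false for finitely many values of the delay, and we identify these values.

## I. Introduction

This paper gives an elementary proof of the results of [1] on boundary control of two coupled hyperbolic equations with a delay $\delta$ in the actuation. These results depend on the **open-loop gain** $\rho q$, where $\rho$ is the reflection at the actuated boundary and $q$ the reflection at the other one.

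The backstepping law of [2] stabilizes such systems in finite time. Small delays, however, can destroy the stability of a distributed system [3], [4] or of a difference equation [5], [6]. In [1], this effect is studied through the zeros of characteristic functions. The negative results there need a Rouché-type perturbation theorem, proved from theorems of Levinson, Montel and Hurwitz. They also need the non-robustness theorem of [4] and the spectral theory of [6]. The approach was extended to larger systems in [7], and recent works [8], [9] still obtain these obstructions spectrally.

We prove the following statements directly.

- **If $|\rho q|>1$**, every linear time-invariant controller gives an unstable loop for almost every $\delta>0$. This contains [1, Theorem 2].
- **If $|\rho q|>1/2$**, the finite-time backstepping law gives an unstable loop for every $\delta>0$ outside an explicit finite set. Theorem 3 of [1] asserts this for every $\delta>0$, which is false. Our exceptional set is the smallest possible.
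- **If $|\rho q|+|Kq|<1$**, the law of [1] with gain $K$ is exponentially stabilizing for all small delays. This is [1, Theorem 4]. It includes the finite-time law when $|\rho q|<1/2$.

The method rests on one observation: a narrow pulse of unit energy has a small $L^1$ norm. By Young's inequality, the in-domain couplings then have almost no effect on it. By the same inequality, now applied in the variable $\delta$, a controller that does not know the delay almost never hits the echoes of the pulse.

Several ingredients are borrowed. The reduction to a scalar equation is from [1], following [2] and [10]. Expanding solutions into shifts and testing with concentrated data is used for difference equations in [11]. The small-gain condition goes back to [5]; see [12] for distributed delays. Zeros of trinomials were counted by Bohl [13], and we replace his theorem by a short argument based on Laguerre's polar derivative [14]. We know of no earlier use of the averaging over $\delta$, which replaces [4].

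Section II shows the mechanism on transport equations. Section III proves the two negative results and Section IV the positive one. The Appendix proves the facts about backstepping that we use.

## II. A tutorial example: pulses and their echoes

Consider $u_t+\lambda u_x=0$ and $v_t-\mu v_x=0$ on $[0,1]$, with $u(t,0)=qv(t,0)$ and $v(t,1)=\rho u(t,1)+V(t)$. Set
$$a=\rho q,\qquad \tau=\frac1\lambda+\frac1\mu .$$
The trace $y(t)=v(t,1)$ satisfies
$$y(t)=a\,y(t-\tau)+V(t). \tag{1}$$
A pulse sent at time $0$ returns at time $n\tau$, multiplied by $a^n$. If $|a|>1$, a controller must cancel these echoes, and an unknown delay makes it miss them.

With the delayed law $V(t)=-\rho u(t-\delta,1)$, equation (1) becomes
$$y(t)=a\,y(t-\tau)-a\,y(t-\tau-\delta). \tag{2}$$
Each round trip now splits a pulse in two. If $\delta/\tau$ is irrational, the copies never cancel, and after $k$ trips the moduli of their amplitudes add up to $(2|a|)^k$. If $\delta/\tau$ is rational, they may cancel.

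**Example 1.** Let $a=3/4$ and $\delta=\tau$. Then (2) is a two-step recursion with characteristic polynomial $r^2-\frac34r+\frac34$. Both roots have modulus $\sqrt3/2$. The loop is exponentially stable although $|\rho q|>1/2$, so [1, Theorem 3] cannot hold for every delay.

## III. The case of two coupled equations

### A. Description of the system

Let $w=(u,v)^T$ satisfy, for $t>0$ and $x\in[0,1]$,
$$w_t+\Lambda w_x=\Sigma(x)w,\qquad \Lambda=\begin{pmatrix}\lambda&0\\0&-\mu\end{pmatrix},\quad \Sigma=\begin{pmatrix}0&\sigma^{+-}\\ \sigma^{-+}&0\end{pmatrix}, \tag{3}$$
$$u(t,0)=qv(t,0),\qquad v(t,1)=\rho u(t,1)+V(t). \tag{4}$$
Here $\lambda,\mu>0$, $q\neq0$, and $\Sigma$ is continuous. We keep the notation $a,\tau$, and write $\|w(t)\|$ for the $L^2(0,1)$ norm.

Solutions are understood along characteristics. As is standard (see [15]), each $w_0\in L^2$ and $V\in L^2_{\rm loc}$ gives a unique solution, continuous in time with values in $L^2$ and with boundary traces in $L^2_{\rm loc}$.

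A *signal* is a function in $L^2_{\rm loc}(\mathbb R)$ that vanishes for $t<0$. We write $S_hf=f(\cdot-h)$ and $\langle f,g\rangle=\int fg$. The output $U$ of the controller is a signal, and it reaches the plant through
$$V=S_\delta U+d. \tag{5}$$
The signal $d$ is an input disturbance. When it is supported in $(0,\delta)$, it is just the initial content of the delay line.

**Definition 1.** A controller is *delay-robust* if, for some $\delta_0>0$, the loop is stable for every $\delta\in[0,\delta_0]$. The loop with delay $\delta>0$ is *exponentially unstable* if, with plant and controller initially at rest, some $d\in L^2(0,\delta)$ makes $e^{-\gamma t}\|w(t)\|$ unbounded for some $\gamma>0$.

Here "stable" may mean decay of the state or finite $L^2$ gain from $d$. Our results hold for both readings (Section IV-B).

### B. Reduction to a scalar equation

Put $\lambda_1=\lambda$ and $\lambda_2=-\mu$. The backstepping kernel $G(x,\xi)$ of [2] is the $2\times2$ matrix defined on $0\le\xi\le x\le1$ by
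$$\begin{aligned}
(\lambda_i\partial_x+\lambda_j\partial_\xi)G_{ij}&=-(G\,\Sigma(\xi))_{ij},\\
(\lambda_i-\lambda_j)G_{ij}(x,x)&=\Sigma_{ij}(x)\quad(i\ne j),\\
\lambda q\,G_{i1}(x,0)&=\mu\,G_{i2}(x,0).
\end{aligned}\tag{6}$$
The Appendix shows that $G$ exists and that
$$(\alpha,\beta)^T(x)=w(x)-\int_0^xG(x,\xi)w(\xi)\,d\xi$$
is an isomorphism of $L^2$ that turns (3) into $\alpha_t+\lambda\alpha_x=0$, $\beta_t-\mu\beta_x=0$.

Let $G_1,G_2$ be the rows of $G$. For $K\in\mathbb R$, the control law of [1] is
$$U_K(t)=-Ku(t,1)+\int_0^1\big(G_2-(\rho-K)G_1\big)(1,\xi)\,w(t,\xi)\,d\xi. \tag{7}$$
The choice $K=\rho$ gives the finite-time law of [2]. We set $b=Kq$ and let $y$ be the signal $y(t)=\beta(t,1)$.

**Lemma 1.** There are $N\in L^2(0,\tau)$, extended by zero, and $C>0$ such that every solution of (3)–(4) satisfies
$$y=aS_\tau y-N*y+V+f, \tag{8}$$
$$U_K=-bS_\tau y+N*y+g, \tag{9}$$
$$C^{-1}\|w(t)\|\le\|y+y_0\|_{L^2(t-\tau,t)}\le C\|w(t)\|\qquad(t\ge0). \tag{10}$$
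The functions $f,g\in L^2(0,\tau)$ and $y_0\in L^2(-\tau,0)$, also extended by zero, are bounded linear functions of $w_0$.

*Proof.* Define $y_0$ so that $\tilde y=y+y_0$ satisfies
$$\beta(t,x)=\tilde y\Big(t-\frac{1-x}{\mu}\Big),\qquad \alpha(t,x)=q\,\tilde y\Big(t-\frac1\mu-\frac x\lambda\Big)$$
at $t=0$. The transport equations and $\alpha(t,0)=q\beta(t,0)$ extend these identities to all $t\geq0$. Hence $w(t)$ is the image of $\tilde y(t-\cdot)\in L^2(0,\tau)$ under a fixed isomorphism. This gives (10).

By the Riesz representation theorem, there is therefore an $N\in L^2(0,\tau)$ such that
$$\int_0^1(G_2-\rho G_1)(1,\xi)\,w(t,\xi)\,d\xi=(N*\tilde y)(t).$$
For $t>0$, (4) and (7) now read
$$\beta(t,1)=\rho\alpha(t,1)-(N*\tilde y)(t)+V(t),\qquad U_K(t)=-K\alpha(t,1)+(N*\tilde y)(t).$$
Substitute $\alpha(t,1)=q\tilde y(t-\tau)$, and call $f$ and $g$ the terms containing $y_0$. ∎

With $U=U_K$, equations (5), (8) and (9) give
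$$y=Ay+M*y+F,\qquad A=aS_\tau-bS_{\tau+\delta}, \tag{11}$$
where $M=S_\delta N-N$ and $F=d+f+S_\delta g$. The open-loop equation (8) has the same form, with $b=0$, $M=-N$ and $F=V+f$.

### C. Response to a pulse

Let $p_\varepsilon=\varepsilon^{-1/2}\mathbf 1_{(0,\varepsilon)}$, so that $\|p_\varepsilon\|_2=1$ and $\|p_\varepsilon\|_1=\sqrt\varepsilon$. On every bounded time interval, $I-A$ is inverted by the finite sum
$$E=\sum_{k\ge0}A^k=\sum_{0\le j\le k}\binom kj a^{k-j}(-b)^jS_{k\tau+j\delta}=\sum_hc_hS_h. \tag{12}$$
Here $c_h$ collects the terms with $k\tau+j\delta=h$.

**Lemma 2.** For all signals $M$ and $F$, equation (11) has a unique solution $y=RF$. The operator $R$ commutes with delays and is bounded on each $L^2(0,T)$. Moreover, for every $h\geq0$,
$$\lim_{\varepsilon\to0}\langle Rp_\varepsilon,S_hp_\varepsilon\rangle=c_h .$$

*Proof.* Work on $(0,T)$ with $T>h$. Equation (11) is equivalent to $y=EF+(EM)*y$. For large $\gamma$, the function $e^{-\gamma t}EM$ has $L^1(0,T)$ norm less than $1$. By Young's inequality, the right-hand side is then a contraction for the norm $\|e^{-\gamma t}y\|_2$. This gives existence, uniqueness and boundedness, and uniqueness gives $RS_h=S_hR$.

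The difference $RF-EF$ solves (11) with forcing term $(EM)*F$. Therefore
$$\|Rp_\varepsilon-Ep_\varepsilon\|_2\le\|R\|\,\|EM\|_2\,\sqrt\varepsilon\longrightarrow0 .$$
For small $\varepsilon$, the finitely many pulses that make up $Ep_\varepsilon$ are disjoint, and $\langle Ep_\varepsilon,S_hp_\varepsilon\rangle=c_h$. ∎

In particular, the loop with $U=U_K$ has a unique solution for every $\delta\ge0$.

**Lemma 3.** Consider a linear loop with delay $\delta>0$ whose response from rest, $d\mapsto y$, is bounded on each $L^2(0,T)$. Let $y_\varepsilon$ be the response to $d=p_\varepsilon$. Suppose that, for some $\gamma>0$ and arbitrarily large $h$,
$$\limsup_{\varepsilon\to0}|\langle y_\varepsilon,S_hp_\varepsilon\rangle|\ge e^{\gamma h}.$$
Then the loop is exponentially unstable.

*Proof.* Let $\Phi(t)$ map $d\in L^2(0,\delta)$ to $w(t)$. For $\varepsilon<\min(\delta,\tau)$, (10) gives $|\langle y_\varepsilon,S_hp_\varepsilon\rangle|\le C\|\Phi(h+\tau)\|$. So the family $e^{-\gamma t/2}\Phi(t)$ is unbounded in norm. By the uniform boundedness principle, it is unbounded at some $d$. ∎

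### D. Open-loop gain larger than one

Start the plant and a controller at rest, drive the plant with $V$, and let $LV$ be the output of the controller. We call the controller *linear time-invariant* if $L$ is linear, causal, bounded on each $L^2(0,T)$, and commutes with delays.

This class contains every static or dynamic controller whose loop transfer function is bounded on some right half-plane. It thus contains the class treated in [4], on which [1, Theorem 2] rests.

**Theorem 1.** If $|\rho q|>1$, then with any linear time-invariant controller the loop is exponentially unstable for almost every $\delta>0$. In particular, no such controller is delay-robust.

*Proof.* Let $R$ be the solution operator of (8). Neither $R$ nor $L$ depends on $\delta$. From rest, (5) reads $V=d+S_\delta LV$, so
$$y_\varepsilon=Rp_\varepsilon+\sum_{k\ge1}S_{k\delta}RL^kp_\varepsilon . \tag{13}$$
The sum is finite on bounded intervals. Lemma 2 with $b=0$ gives $\langle Rp_\varepsilon,S_{n\tau}p_\varepsilon\rangle\to a^n$.

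To treat the other terms, fix $k\ge1$ and $n\geq0$, and put $T=n\tau+1$. For $\varepsilon\le1$, let $\varphi=\mathbf 1_{(0,T)}RL^kp_\varepsilon$ and
$$e_\varepsilon(\delta)=\langle S_{k\delta}RL^kp_\varepsilon,S_{n\tau}p_\varepsilon\rangle=\int\varphi(s+n\tau-k\delta)\,p_\varepsilon(s)\,ds .$$
This is a convolution evaluated at $n\tau-k\delta$. Young's inequality gives
$$\int_0^\infty|e_\varepsilon(\delta)|^2\,d\delta\le\frac1k\|\varphi\|_2^2\,\|p_\varepsilon\|_1^2\le\varepsilon\,\|RL^k\|^2_{L^2(0,T)\to L^2(0,T)} .$$
These bounds are summable over $\varepsilon=2^{-j}$. Hence $e_{2^{-j}}(\delta)\to0$ for almost every $\delta$.

There are countably many pairs $(k,n)$. So, for almost every $\delta$, (13) gives
$$\lim_{\varepsilon=2^{-j}\to0}\langle y_\varepsilon,S_{n\tau}p_\varepsilon\rangle=a^n\qquad\text{for all }n. \tag{14}$$
Lemma 3 applies with $\gamma=\tau^{-1}\log|a|$. ∎

**Remark 1.** Identity (14) also covers the case $|\rho q|=1$, left open in [1] for coupled equations. By (10), the norms $\|\Phi((n+1)\tau)\|$ stay bounded below, so the loop is not exponentially stable. The pulses $S_{n\tau}p_\varepsilon$ are orthonormal for $\varepsilon\le\tau$, so Bessel's inequality shows that the $L^2$ gain from $d$ to $y$ is infinite.

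### E. Canceling too much reflection

Let $\mathcal E$ be the set of delays $\delta=\tau(n-m)/m$, where $n>m\ge1$ are coprime integers for which
$$P(z)=1-az^m+bz^n$$
has no zero in the disc $|z|<1$.

**Theorem 2.** Assume $ab\ne0$ and $|a|+|b|>1$, which holds when $K=\rho$ and $|\rho q|>1/2$. Then the loop with $U=U_K$ is exponentially unstable for every $\delta>0$ outside $\mathcal E$. Every element of $\mathcal E$ satisfies
$$n\le n_*:=\frac{\pi|a|}{|a|+|b|-1}.$$
Thus $\mathcal E$ is finite, and every delay in $(0,\tau/n_*]$ is destabilizing.

*Proof.* By Lemmas 2 and 3, instability follows if $|c_h|\ge e^{\gamma h}$ for some $\gamma>0$ and arbitrarily large $h$.

*Irrational $\delta/\tau$.* The numbers $k\tau+j\delta$ in (12) are distinct. For each $k$, the binomial theorem therefore gives an $h\in[k\tau,k(\tau+\delta)]$ with
$$|c_h|\ge\frac{(|a|+|b|)^k}{k+1}.$$
This is the required growth, and it already shows that the delay margin is zero.

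*Rational $\delta/\tau$.* Write $\delta=\tau(n-m)/m$ with $m,n$ coprime. Then $I-A=P(S_{\tau/m})$, so $\sum_kc_{k\tau/m}z^k$ is the Taylor series of $1/P$. If $\delta\notin\mathcal E$, its radius of convergence is less than $1$. Hence $\limsup_k|c_{k\tau/m}|^{1/k}>1$, as required.

*The bound on $n$.* Suppose that all zeros $z_j$ of $P$ satisfy $|z_j|\ge1$. For $|z|<1$,
$$\operatorname{Re}\frac{zP'(z)}{P(z)}=\sum_{j=1}^n\operatorname{Re}\frac z{z-z_j}<\frac n2 .$$
Equivalently, $|zP'|<|nP-zP'|$, that is,
$$|maz^m-nbz^n|<|n-(n-m)az^m| . \tag{15}$$
The right-hand side cannot vanish in the disc, so $(n-m)|a|\le n$.

Choose $z$ on the unit circle with $bz^n=-|b|$. Since $m$ and $n$ are coprime, we can multiply $z$ by an $n$-th root of unity so that $|\arg(az^m)|\le\pi/n$. Then
$$\eta:=\big|az^m-|a|\big|\le\pi|a|/n .$$
On the circle, (15) holds with $\le$, and it gives
$$m|a|+n|b|-m\eta\le n-(n-m)|a|+(n-m)\eta .$$
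Thus $n(|a|+|b|-1)\le n\eta\le\pi|a|$. Finally, $\delta\ge\tau/m>\tau/n_*$ for $\delta\in\mathcal E$. ∎

**Remark 2.** No element of $\mathcal E$ can be dropped from the statement. If $\Sigma=0$, then $N=0$ and the response from rest is $y=Ed$. For $\delta\in\mathcal E$, the coefficients of $1/P$ grow at most polynomially, so the loop is not exponentially unstable.

## IV. A delay-robust control law

### A. Stability under small delays

**Theorem 3.** Assume $|K|<(1-|\rho q|)/|q|$, that is, $|a|+|b|<1$. There are $\delta_0,\gamma_0,C>0$ such that, for all $\delta\in[0,\delta_0]$ and $\gamma\in[0,\gamma_0]$, the loop with $U=U_K$ satisfies
$$\|e^{\gamma t}y\|_{L^2(0,\infty)}+\sup_{t\ge0}e^{\gamma t}\|w(t)\|\le C\big(\|w_0\|+\|e^{\gamma t}d\|_{L^2(0,\infty)}\big). \tag{16}$$
In particular, $U_K$ is delay-robust.

*Proof.* Translation is continuous in $L^1$, so $\|S_\delta N-N\|_1\to0$ as $\delta\to0$. We can therefore choose $\delta_0,\gamma_0>0$ and $\theta<1$ such that
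$$e^{\gamma_0(\tau+\delta)}\big(|a|+|b|+\|S_\delta N-N\|_1\big)\le\theta\qquad(0\le\delta\le\delta_0).$$
All the delays in (11) lie in $[0,\tau+\delta]$. In the norm $\|y\|_*=\|e^{\gamma t}y\|_{L^2(0,T)}$, equation (11) thus gives
$$\|y\|_*\le\theta\|y\|_*+\|F\|_* .$$
Let $T\to\infty$ and recall that $F=d+f+S_\delta g$. This bounds the first term of (16), and (10) then bounds the second. ∎

If $K=\rho$, $\delta=0$ and $d=0$, then $A=0$, $M=0$ and $g=-f$. Hence $y=0$, and $w(t)=0$ for $t\ge\tau$. So, for $|\rho q|<1/2$, the law $U_\rho$ both stabilizes the undelayed system in finite time and is delay-robust.

### B. Interpretation of the results

*1) Notions of stability.* Estimate (16) gives exponential decay of the state. With $\gamma=0$, and using (9) and (10), it also gives finite $L^2$ gain from $d$ to $y$, $U$ and $w$. Exponential instability excludes decay, and by (10) it produces a $d\in L^2$ for which neither $y$ nor $w$ is square integrable in time.

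One may also observe only $U$, as in [4], with a controller that stabilizes the undelayed loop. The conclusion is the same. Indeed, if $U$ were in $L^2$, then $y$ would be the response of the undelayed loop to $d+S_\delta U-U\in L^2$, and would be in $L^2$ too.

*2) Scope of the threshold $1/2$.* Like [1, Theorem 3], Theorem 2 concerns the backstepping law. The threshold does not apply to all finite-time controllers. Take $\Sigma=0$, $a=2/3$ and
$$U(t)=-aU(t-\tau)-a^2y(t-2\tau).$$
Applying $I+aS_\tau$ to (1), with $V=S_\delta U$, gives for large $t$
$$y(t)=a^2y(t-2\tau)-a^2y(t-2\tau-\delta).$$
For $\delta=0$, the solution vanishes in finite time. For every $\delta>0$ it decays exponentially, by the argument of Theorem 3, because $2a^2<1$.

## V. Concluding remarks

Both obstructions of [1] come from the echoes of a single pulse. These echoes have amplitudes $(\rho q)^n$ under any linear time-invariant controller, for almost every delay, and amplitudes given by (12) under the backstepping laws. The positive result follows from continuity of translations in $L^1$. Together, the three theorems show that the system admits a delay-robust linear time-invariant controller exactly when $|\rho q|<1$.

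## Appendix: the backstepping transformation

The following facts are due to [2]. We include the proofs for completeness.

*The kernel.* Follow the characteristics of (6) in the direction of decreasing $x$. Those of $G_{12}$ and $G_{21}$ end on the diagonal, where the values are prescribed. Those of $G_{11}$ and $G_{22}$ end on $\xi=0$. There, since $q\neq0$, these entries are fixed multiples of $G_{12}$ and $G_{21}$, whose characteristics we follow in turn.

This rewrites (6) as $G=G^0+JG$, where $G^0$ is continuous and $J$ is linear, preserves continuity, and satisfies
$$|JG(x,\xi)|\le C\int_0^x\max_{\zeta\le s}|G(s,\zeta)|\,ds .$$
For $\gamma>C$, $J$ is a contraction in the norm $\max e^{-\gamma x}|G|$. So (6) has a unique continuous solution.

*Invertibility.* In the norm $\|e^{-\gamma x}w\|_2$, the operator $w\mapsto\int_0^xG(x,\xi)w(\xi)\,d\xi$ has norm at most $\max|G|/\gamma$. This is less than $1$ for large $\gamma$, so the transformation is an isomorphism.

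*The transformed equations.* The product $G_{ij}(x,\xi)w_j(t,\xi)$ is absolutely continuous on almost every line of direction $(1,\lambda_i,\lambda_j)$ in $(t,x,\xi)$. Its derivative along this direction is $-(G\Sigma)_{ij}w_j+G_{ij}(\Sigma w)_j$, and the sum of these derivatives over $j$ is zero. Integrating over $0<\xi<x$ leaves only the boundary terms:
$$(\partial_t+\lambda_i\partial_x)\int_0^xG_iw\,d\xi=\sum_j(\lambda_i-\lambda_j)G_{ij}(x,x)w_j(t,x)+\sum_j\lambda_jG_{ij}(x,0)w_j(t,0).$$
By (6), the first sum is $(\Sigma w)_i$. By (4) and (6), the second sum is zero. Subtracting this identity from (3) gives the two transport equations. ∎
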